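# Central Limit Theorems for Brownian Bees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish central limit theorems for the stationary Brownian bees model. This is a system of $N$ branching Brownian particles in $\mathbb R^d$ in which the particle farthest from the origin is removed at each branching. In every dimension, the radius of the swarm, centered at its limit and multiplied by $(N/\log N)^{1/2}$, converges with all moments to a normal variable of variance $2/\pi$. This proves the anomalous variance of order $N^{-1}\log N$ that Siboni, Sasorov and Meerson predicted for $d=1$. We also show that the radius is logarithmically correlated in time, and that radial linear statistics are asymptotically normal on the scale $N^{-1/2}$.

## 1 Introduction

Branching particle systems with selection go back to Brunet and Derrida [8], and their laws of large numbers are now well understood. For the $N$-particle branching Brownian motion on the line, see [5, 7, 11]. Berestycki, Brunet, Nolen and Penington [3, 4] studied the model in $\mathbb R^d$ known as Brownian bees. They proved a hydrodynamic limit with a polynomially small error on bounded time intervals. They also proved that, in the stationary state, the empirical measure and the radius of the swarm converge to deterministic limits.

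Our subject is the fluctuations around these limits, which have been studied in the physics literature [15, 17, 18]. Siboni, Sasorov and Meerson [18] linearized a Langevin equation for the one-dimensional swarm. In the linearized theory the radius has infinite variance. By imposing a cutoff at the microscopic time $1/N$, they predicted that the true variance has the anomalous order $N^{-1}\log N$, and their simulations agree. To our knowledge this prediction has remained unproved, and no central limit theorem has been available for the model.

We settle the problem in all dimensions. Our results mirror, for a system with selection, the division into cases that Ren, Song and Zhang [16], following [1], used for supercritical branching Markov processes. There one transports the test function by the mean semigroup, writes the variance as a time integral, and concludes by a Lindeberg argument. If the integral converges (the *small* case), the usual normalization is correct. If all time scales contribute equally (the *critical* case), an extra factor appears, and a negligible range of scales is cut off and estimated separately. For the bees, linear statistics belong to the small case and the radius to the critical case.

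The main new ingredient is a regularity estimate for the edge of the swarm that holds down to the distance between neighbouring particles. Its proof borrows four ideas:

- the obstacle formulation of the limit equation [4];
- the classical link between obstacle problems and optimal stopping (see [12] for a related problem);
- improvement of flatness for free boundaries [9];
- the iteration of such an improvement down to a microscopic scale, as in homogenization [2, 6].

Martingale representations like our Lemma 2.3 are used for Fleming–Viot systems in [10].

### 1.1 The particle system

Fix $d\ge1$. The particles $X_1(t),\dots,X_N(t)$ move as independent Brownian motions in $\mathbb R^d$ with generator $\Delta$. Each particle branches at rate one. When particle $i$ branches, the particle farthest from the origin jumps to the position of particle $i$.

By [3], this process has a unique invariant probability measure, to which its law converges from every initial configuration. Throughout, $(X(t))_{t\in\mathbb R}$ is the stationary version. Put
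$$
\mu_t=\frac1N\sum_{i}\delta_{X_i(t)},\qquad \rho_t=\max_i|X_i(t)|,\qquad G_t(r)=\mu_t(\{|x|\ge r\}),\quad r\in\mathbb R .
$$
We write $\langle f,\mu\rangle=\int f\,d\mu$, and we identify a radial function with a function of $r=|x|$.

### 1.2 The limit profile and the mean semigroup

Let $j$ be the smooth radial solution of $\Delta j+j=0$ with $j(0)=1$. Let $R$ and $R_*$ be the first positive zeros of $j$ and $j'$. These are the first positive zeros of the Bessel functions $J_{d/2-1}$ and $J_{d/2}$. We have $R<R_*$ and $j(R_*)<0$.

Let $U$ be the probability measure on the ball $B_R$ with density proportional to $j$. Put $G_\infty(r)=U(\{|x|\ge r\})$ and $q(y)=\frac12y_+^2$. The flux of $U$ through $\partial B_R$ equals one. Hence, for radial $\varphi\in C^{1,1}$ and $y\in\mathbb R$,
$$
\langle\Delta\varphi+\varphi,U\rangle=\varphi(R),\qquad |G_\infty(R-y)-q(y)|\le C\min(|y|^3,y^2). \tag{1.1}
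$$

Let $\mathcal C$ be the class of bounded radial Borel functions that are $C^1$ on $[0,R]$ and satisfy
$$
\|f\|_*:=\sup_{0<r\le R}|f'(r)|/r<\infty .
$$
Let $Q_t$ be the Neumann heat semigroup of $B_R$, and let $T_t=e^tQ_t$. For $f\in\mathcal C$ and $t\geq 0$ define
$$
f_t=\big(T_tf-T_tf(R)\big)\mathbf 1_{B_R}.
$$

### 1.3 Main results

#### 1.3.1 The critical case: the radius

**Theorem 1.1.** *For every $d\ge1$, as $N\to\infty$,*
$$
\sqrt{\frac N{\log N}}\;(\rho_0-R)\ \xrightarrow{d}\ \mathcal N(0,2/\pi),
$$
*and all moments converge. In particular,* $\displaystyle \operatorname{Var}\rho_0\sim\frac2\pi\,\frac{\log N}{N}$.

**Theorem 1.2.** *Put $\Lambda_N(\tau)=\log_+\big(1/(|\tau|+N^{-1})\big)$. Uniformly in $\tau$,*
$$
N\operatorname{Cov}(\rho_0,\rho_\tau)=\frac2\pi\Lambda_N(\tau)+O\big(\sqrt{\log N}\,(\log\log N)^4\big).
$$
*Suppose that $t_1,\dots,t_m$ depend on $N$ and that $\Lambda_N(t_i-t_k)/\log N\to\alpha_{ik}$ for all $i,k$. Then $\sqrt{N/\log N}\,(\rho_{t_i}-R)_{i\le m}$ converges in distribution to a centered normal vector with covariance matrix $(2\alpha_{ik}/\pi)$.*

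#### 1.3.2 The small case: linear statistics

Define
$$
\sigma_f^2=\int_0^\infty\langle 2(f_t')^2+f_t^2,\,U\rangle\,dt .
$$

**Theorem 1.3.** *If $f\in\mathcal C$, then $\sigma_f^2<\infty$ and*
$$
\Big(\sqrt N\,\langle f,\mu_0-U\rangle,\ \sqrt{N/\log N}\,(\rho_0-R)\Big)\xrightarrow{d}(\mathcal G_1,\mathcal G_2),
$$
*where $\mathcal G_1\sim\mathcal N(0,\sigma_f^2)$ and $\mathcal G_2\sim\mathcal N(0,2/\pi)$ are independent. Moreover, $\sigma_f^2>0$ unless $f$ is constant on $B_R$.*

#### 1.3.3 A further result: the profile at the edge

For $x\ge0$ put
$$
\omega(x)=x^{5/4}+N^{-1/2}\log^4(e+Nx^2),\qquad w(x)=(x+N^{-1/2})\,\omega(x).
$$

**Theorem 1.4.** *Every moment of*
$$
\Xi=\sup_{x\ge0}\frac{|G_0(\rho_0-x)-x^2/2|}{w(x)}
$$
*is bounded uniformly in $N$.*

**Remark 1.5.** The proof shows that half of the constant $2/\pi$ comes from the motion of the particles and half from the randomness of the removal times. We do not treat non-radial observables.

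## 2 Preliminaries

We take $N$ large. The constants $C,c>0$ depend only on $d$, and $C_p$ may also depend on $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $C_pN^{-p}$ for every $p$. We write $\mathcal O(b)$ for a random variable whose $L^p$ norm is at most $C_pb$ for every $p$. Put $Z_t=\rho_t-R$. The time index is omitted when it is zero or irrelevant.

### 2.1 Estimates on the semigroup

Put $\beta(f)=\sup_{0<r<R}|f'(r)|/(r(R-r))$ and $\lambda=(R_*/R)^2-1>0$.

**Lemma 2.1.** *Let $f\in\mathcal C$ and $t>0$. Then $f_t\in C^{1,1}(\mathbb R^d)$, and*
$$
(\Delta+1-\partial_t)f_t=f_t''(R-)\mathbf 1_{B_R},
$$
$$
\|f_t\|_*\le Ce^{-\lambda t}\|f\|_*,\qquad \beta(f_t)\le C(1+t^{-1/2})e^{-\lambda t}\|f\|_* .
$$
*If $f'\ge0$ on $[0,R]$, then $f_t'\ge0$.*

**Proof.** The first assertions follow from the equation for $T_tf$ and the Neumann condition. Differentiating that equation in $r$ shows that $e^{-t}f_t'(r)/r$ solves the heat equation in the ball of radius $R$ in $\mathbb R^{d+2}$, with zero boundary values.

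The maximum principle gives the positivity statement and $\|f_t\|_*\le e^t\|f\|_*$. A Brownian motion at distance $y$ from the boundary of a ball survives until time $t$ with probability at most $Cy/\sqrt t$, by comparison with a half-space. This proves the bound on $\beta(f_t)$ for $t\le1$.

The principal Dirichlet eigenvalue of the ball is $1+\lambda$, and its eigenfunction is comparable to $R-r$. Comparison with this eigenfunction gives both bounds for $t\ge1$. $\square$

The following test function detects a displacement of the edge at scale $\ell\in(0,1]$. Let
$$
k_s(y)=\frac{y}{2\sqrt\pi\,s^{3/2}}e^{-y^2/4s}.
$$
It satisfies $\partial_sk=\partial_y^2k$ and $\int_0^\infty yk_s(y)\,dy=1$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,R/4]$ and to $1$ on $[R/2,R]$. Define $f^\ell\in\mathcal C$ by $f^\ell=0$ on $[R,\infty)$ and
$$
(f^\ell)'(r)=\chi(r)(R/r)^{(d-1)/2}k_{\ell^2}(R-r),\qquad r<R. \tag{2.1}
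$$

**Lemma 2.2.** *Let $f=f^\ell$. For $0\le t\le1$, $s=t+\ell^2$ and $y=R-r\in[0,R]$,*
$$
|f_t'(r)-k_s(y)|\le C(1+yk_s(y)),\qquad \beta(f_t)\le Cs^{-3/2}.
$$
*For $t\ge1$ we have $\beta(f_t)\le Ce^{-\lambda t}$.*

**Proof.** The function $v=e^{-t}(r/R)^{(d-1)/2}f_t'$ vanishes at $0$ and $R$, and it solves
$$
\partial_tv=v''-\frac{d^2-1}{4r^2}v .
$$
The potential is nonnegative, so $0\le v\le k_s(y)$. On $[R/2,R]$ the potential is at most a constant $C_0$. There $e^{-C_0t}k_s(y)-\sup_uk_u(R/2)$ is a subsolution that lies below $v$ on the parabolic boundary. Since $tk_s(y)\le C$, the bounds for $t\le1$ follow on $[R/2,R]$.

On $[0,R/2]$, the maximum principle in $\mathbb R^{d+2}$ gives $0\le f_t'/r\le C$, and also $k_s(y)\le C$. For $t\ge1$, apply Lemma 2.1 to $f_{1/2}$. $\square$

### 2.2 Martingales and second moments

Let $\varphi(s,x)$ be radial, $C^1$ in $s$, and $C^{1,1}$ and piecewise $C^2$ in $x$. Itô's formula gives
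$$
d\langle\varphi,\mu_s\rangle=\big[\langle(\partial_s+\Delta+1)\varphi,\mu_s\rangle-\varphi(s,\rho_s)\big]ds+dM^\varphi_s. \tag{2.2}
$$
The jumps of the local martingale $M^\varphi$ are at most $\operatorname{osc}\varphi/N$. Its predictable bracket is given by $d\langle M^\varphi,M^\psi\rangle_s=N^{-1}\Gamma_s(\varphi,\psi)\,ds$, where
$$
\Gamma_s(\varphi,\psi)=\big\langle2\varphi'\psi'+(\varphi-\varphi(\rho_s))(\psi-\psi(\rho_s)),\,\mu_s\big\rangle .
$$

We use three standard facts about a martingale $M$ that starts from zero and has jumps bounded by $J$; see [13, 14].

- **(M1)** $\mathbb P(|M_t|\ge x\text{ and }\langle M\rangle_t\le v\text{ for some }t)\le2\exp(-x^2/(2v+2Jx))$.
- **(M2)** $\|M_\infty\|_p\le C_p\big(\|\langle M\rangle_\infty^{1/2}\|_p+J\big)$ for $p\ge2$.
- **(M3)** If, along a sequence, $J\to0$ and $\langle M\rangle_\infty\to\sigma^2$ in probability, then $M_\infty\xrightarrow{d}\mathcal N(0,\sigma^2)$.

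Let $\mathcal L$ be the generator of the particle system. We also use the Lyapunov principle for the stationary law:
$$
V,F,H\ge0\ \text{ and }\ \mathcal LV\le-F+H\quad\Longrightarrow\quad\mathbb EF\le\mathbb EH. \tag{2.3}
$$
To obtain it, apply Itô's formula to the bounded concave function $m(1-e^{-V/m})$ of $V$ and let $m\to\infty$.

For $f\in\mathcal C$, let $M_\tau(f)$ be the terminal value of $M^\varphi$ on $(-\infty,\tau]$ for $\varphi(s)=f_{\tau-s}$. It is well defined by Lemma 2.1. For $\tau\ge0$, the terminal bracket of two such martingales is
$$
\langle M_0(f),M_\tau(g)\rangle=\frac1N\int_0^\infty\Gamma_{-t}(f_t,g_{t+\tau})\,dt. \tag{2.4}
$$
This plays the role of the second moment formula in [16].

**Lemma 2.3.** *For $f\in\mathcal C$ we have $\langle f_0,\mu_0-U\rangle=M_0(f)+\mathcal E(f)$, where*
$$
|\mathcal E(f)|\le C\int_0^\infty\beta(f_t)\big(G_{-t}(R)+Z_{-t}^2\big)dt .
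$$
*If $f'\ge0$ on $[0,R]$, then $\mathcal E(f)\ge0$.*

**Proof.** Apply (2.2) to $\varphi(s)=f_{-s}$ on $[-T,-\varepsilon]$, and subtract the corresponding identity for $U$, which follows from (1.1). Letting $T\to\infty$ and $\varepsilon\to0$ and using Lemma 2.1, we get
$$
\mathcal E(f)=-\int_0^\infty\big[f_t''(R-)G_{-t}(R)+f_t(\rho_{-t})\big]dt .
$$
Now $|f_t''(R-)|\le R\beta(f_t)$ and $|f_t(\rho)|\le R\beta(f_t)Z^2$. If $f'\ge0$, then $f_t\le0$ and $f_t''(R-)\le0$. $\square$

The next lemma says that a small mass cannot spread far.

**Lemma 2.4.** *Let $p\ge3$, $a\ge R/2$, $z=(\rho-a)_+$ and $V=\langle(|x|-a)_+^p,\mu\rangle$. There is $m_p>0$ such that, for configurations with $G(a)\le m\le m_p$,*
$$
\mathcal LV\le C_pm^{p/2}-\tfrac12z^p\le C_pm^{p/2}-V/(2m).
$$

**Proof.** By (2.2), $\mathcal LV\le C_pm(z^{p-2}+z^p)-z^p$. Use Young's inequality and $V\le mz^p$. $\square$

### 2.3 First estimates on the swarm

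**Lemma 2.5.** *There is $c_1>0$ such that $\mu(B_R)\ge c_1$ w.o.p. Moreover, $\mathbb E\rho^p\le C_pN^{p/2+1}$ for even $p\geq 2$.*

**Proof.** Fix $\kappa>0$ with $3\kappa^2+2\kappa d\le1/8$, and put $\varphi(x)=\exp(-\kappa\sqrt{1+|x|^2})$. Then $|\nabla\varphi|\le\kappa\varphi$ and $\Delta\varphi\ge-\kappa d\varphi$ everywhere. Also $\Delta\varphi\ge\kappa^2\varphi/2$ outside some ball $B_K$. Put
$$
S=\langle\varphi,\mu\rangle,\qquad v_i=\frac{\varphi(X_i)}{NS},\qquad u=\sum_i\big(v_i-\min_kv_k\big),\qquad \Psi(S)=S^{-1}e^{-NS/8}.
$$

We have $\Psi''\le(2/S+N/8)|\Psi'|$. We also have $|\Psi'(S+x)|\ge|\Psi'(S)|/8$ for $0\le x\le\min(S,1/N)$. A branching of particle $i$ increases $S$ by $S(v_i-\min_k v_k)$, which lies in this range. Since $\sum v_i^2\le1/N+u$ and $NSv_i\le1$, we obtain
$$
\frac{\mathcal L\Psi(S)}{S|\Psi'(S)|}\le-\sum_iv_i\frac{\Delta\varphi}{\varphi}(X_i)+\kappa^2\Big(\frac2N+2u+\frac18\Big)-\frac u8 .
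$$
The right side is always at most $C$.

Suppose $S\le c_0:=\varphi(K)/2$. As $\varphi(\rho)\le S$, each particle in $B_K$ has $v_i\ge2\min_kv_k$. These particles therefore have total weight at most $2u$, and the right side is at most
$$
-\kappa^2\big(\tfrac38-\tfrac2N\big)-u\big(\tfrac18-3\kappa^2-2\kappa d\big)\le-\kappa^2/4 .
$$
Since $S|\Psi'|\ge\Psi$, (2.3) gives $\mathbb E[\Psi(S);S\le c_0]\le CNe^{-c_0N/8}$. Consequently
$$
\mathbb E[S^{-1};S\le c_0/2]\le CNe^{-c_0N/16}.
$$
Thus w.o.p. a fixed ball carries mass at least $c$. Also $\mathbb ES^{-1}\le C$, so $\min_i|X_i|$ has bounded moments.

Next take a smooth nonzero radial nonincreasing $\phi$ with $0\le\phi\le\mathbf 1_{B_R}$. Apply (2.2) on $[-1,0]$ to $e^{-s\Delta}\phi$. This function is radial and nonincreasing, so the drift is nonnegative. Hence
$$
\mu_0(B_R)\ge\langle e^\Delta\phi,\mu_{-1}\rangle+\mathcal O(N^{-1/2}),
$$
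which proves the first assertion.

Finally, $V=\langle|x|^p,\mu\rangle$ satisfies
$$
\mathcal LV\le C_p\rho^{p-2}-\frac{\rho^p-\min_i|X_i|^p}N\le-\frac{\rho^p}{2N}+C_pN^{p/2}+\min_i|X_i|^p .
$$
Apply (2.3). $\square$

**Lemma 2.6.** *W.o.p., $\sup_r|G(r)-G_\infty(r)|\le N^{-1/100}$ and $|Z|\le N^{-1/200}$.*

**Proof.** *Lower bound.* Let $h=N^{-1/10}$. For $r_0\in h\mathbb Z\cap[h,R-h]$, choose $f=f_0\in\mathcal C$ such that $f'$ is a probability density on $[r_0,r_0+h]$ and $\|f\|_*\le Ch^{-2}$. By Lemmas 2.1 and 2.3 and (M2),
$$
\int f'(G-G_\infty)\,dr\ge M_0(f)=\mathcal O(h^{-2}N^{-1/2}).
$$
The function $G$ is monotone and $G_\infty$ is Lipschitz, so a union bound shows that w.o.p.
$$
G\ge G_\infty-Ch\ \text{ everywhere},\qquad\text{and hence}\qquad (R-\rho)_+\le Ch^{1/2}. \tag{2.5}
$$

*Upper bound.* Put $b=-j(R_*)>0$. Choose $\gamma>0$ so small that, with $\kappa=\sqrt{1+\gamma}$ and $R'=R_*/\kappa$,
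$$
R'>R,\qquad(1+\gamma)b(1-c_1)\le b+j(\kappa R).
$$
This is possible because $j(R)=0$. The nondecreasing function $\varphi(r)=1-j(\kappa\min(r,R'))$ is $C^{1,1}$, and
$$
\Delta\varphi+\varphi=-\gamma\varphi+(1+\gamma)(1+b\mathbf 1_{\{r\geq R'\}}).
$$
Thus $S_s=\langle\varphi,\mu_s-U\rangle$ has drift $-\gamma S_s+A_s$, where
$$
A_s=(1+\gamma)bG_s(R')-\varphi(\rho_s)+\varphi(R).
$$
Considering the cases $\rho_s\ge R'$ and $\rho_s<R'$ separately, we find
$$
A_s\le C(R-\rho_s)_++C\mathbf 1_{\{\mu_s(B_R)<c_1\}}.
$$
Integrate the equation for $e^{\gamma s}S_s$ over $(-\infty,0]$. By (2.5), Lemma 2.5 and (M2), we get $(S_0)_+=\mathcal O(h^{1/2})$. Together with (2.5), this gives $\int\varphi'|G-G_\infty|\,dr\le Ch^{1/3}$ w.o.p.

Suppose $G(r)-G_\infty(r)=x>0$ at some $r\le R$. Then $r\ge cx$, and $G-G_\infty\ge x/2$ on $[r-cx/2,r]$. Since $\varphi'(r)\ge cr$ on $[0,R]$, we get $x^3\le Ch^{1/3}$. For $r>R$ use $G(r)\le G(R)$. Therefore $\sup|G-G_\infty|\le CN^{-1/90}$ w.o.p.

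*The radius.* Apply Lemma 2.4 with $a=R$ and $m=CN^{-1/90}$. On the exceptional event $\{G(R)>m\}$, use $\mathcal LV\le C_p(1+\rho^p)$ and Lemma 2.5. Then (2.3) gives $Z_+=\mathcal O(N^{-1/180})$. The negative part of $Z$ is bounded by (2.5). $\square$

## 3 Proofs of the Main Results

### 3.1 The profile at the edge

Put $\ell_0=N^{-1/300}$ and $W(y)=(1+|y|)^{5/2}$. For $N^{-1/2}\le\ell\le\ell_0$, write
$$
n=N\ell^2,\qquad\epsilon(\ell)=\ell^{1/4}+n^{-1/2}\log^3n .
$$
Since $n\le N$, we have $\ell\le n^{-1/300}$ and $\epsilon(\ell)\le Cn^{-1/1200}$.

Call a configuration *$\ell$-flat with center $a$* if $|a-R|\le\ell_0-\ell$, $\rho\le a+\ell$, and
$$
|\ell^{-2}G(a-\ell y)-q(y)|\le\epsilon(\ell)W(y)\qquad\text{for all }y\in\mathbb R .
$$

**Lemma 3.1.** *There are $\theta\in(0,1/2)$ and $n_0$ with the following property. If $n\ge n_0$ and the system starts from an $\ell$-flat configuration, then it is $\theta\ell$-flat at time $\ell^2$ with probability at least $1-C_pn^{-p}$, for every $p$.*

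**Proof.** Let $a$ be the center. Write
$$
\epsilon=\epsilon(\ell),\qquad h=n^{-1/2},\qquad \sigma=\ell+h\log^2n,\qquad K=\epsilon^{-2}.
$$
The symbol $o(\epsilon)$ denotes a term bounded by $\epsilon$ times a deterministic function of $n$ that tends to zero. Note that $\sigma=o(\epsilon)$ and $cn^{1/600}\le K\le\min(n,\ell^{-1/2})$.

For $0\le t\le1$, put
$$
Y_i(t)=\frac{a-|X_i(\ell^2t)|}\ell,\qquad \mathfrak m_t=\frac1n\sum_i\delta_{Y_i(t)},\qquad g_t(y)=\mathfrak m_t((-\infty,y]),\qquad L_t=\min_iY_i(t).
$$
Thus $g_t(y)=\ell^{-2}G_{\ell^2t}(a-\ell y)$ and $|g_0-q|\le\epsilon W$.

*Step 1: a crude bound.* Let $b(y)=(1+y_+)^2+\epsilon(1+y_+)^{5/2}$. We claim that, with probability at least $1-Ce^{-n}$,
$$
g_t(y)\le Cb(y)\qquad\text{for all }t\le1,\ y\in\mathbb R. \tag{3.1}
$$

Realize the bees as a subpopulation of a branching Brownian motion without selection. Fix an integer $k\ge0$. Let $\zeta_i$ be the size of the $i$th initial particle's family at time $\ell^2$ if that family has visited $\{|x|\ge a-\ell k\}$ by then, and let $\zeta_i=0$ otherwise. The $\zeta_i$ are independent, and $n\sup_tg_t(k)\le\sum_i\zeta_i$.

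The family size is geometric with mean $e^{\ell^2}$. By the many-to-one formula, $\mathbb P(\zeta_i>0)\le C\exp(-c(Y_i(0)-k)_+^2)$. The Cauchy–Schwarz inequality then gives
$$
\sum_i\log\mathbb Ee^{\zeta_i}\le C\sum_ie^{-c(Y_i(0)-k)_+^2/2}\le Cnb(k).
$$
Apply Chernoff's bound and sum over $k$ to obtain (3.1).

*Step 2: the noise.* Let $P_t$ be the semigroup with generator $\partial_y^2$ on $\mathbb R$, and let $\Phi_t$ be the distribution function of $\mathcal N(0,2t)$. Define
$$
v_t=P_tg_0-\int_0^t\Phi_{t-s}(\cdot-L_s)\,ds,\qquad u_t=P_{h^2}v_t,\qquad\bar g_t=P_{h^2}g_t .
$$
We claim that, with probability at least $1-C_pn^{-p}$,
$$
|\bar g_t(y)-u_t(y)|\le C\sigma W(y)\qquad\text{for all }t\le1,\ |y|\le4K. \tag{3.2}
$$

Fix $T\in[h^2,2]$ and $|y|\le5K$. For $s\le\min(1,T-h^2)$, use the test function $\varphi(s,z)=\Phi_{T-s}(y-z)\chi_1(\ell z)$. Here $\chi_1$ is a fixed smooth cutoff, equal to $1$ on $(-\infty,R/4]$ and to $0$ on $[R/2,\infty)$. In the rescaled variables, (2.2) reads
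$$
d\langle\varphi,\mathfrak m_s\rangle=\big[\langle\partial_s\varphi+\varphi''+O(\ell)\varphi'+\ell^2\varphi,\,\mathfrak m_s\rangle-\varphi(s,L_s)\big]ds+dM_s .
$$
The jumps of $M$ are at most $1/n$, and $d\langle M\rangle_s\le n^{-1}\big(2\langle(\varphi')^2,\mathfrak m_s\rangle+1\big)ds$.

Since $|y|\le5\ell^{-1/2}$, the cutoff changes each term by $O(e^{-c/\ell^2})$. On the event (3.1),
$$
\langle\varphi,\mathfrak m_s\rangle\le Cb(y),\qquad\langle|\varphi'|,\mathfrak m_s\rangle\le\frac{Cb(y)}{\sqrt{T-s}},\qquad\langle(\varphi')^2,\mathfrak m_s\rangle\le\frac{Cb(y)}{T-s}.
$$
Therefore
$$
P_{T-s}(g_s-v_s)(y)=M_s+O(\ell b(y)),\qquad\langle M\rangle_s\le Cb(y)n^{-1}\log n .
$$
By (M1), the probability that (3.1) holds and $\sup_s|M_s|>b(y)h\log^2n$ is at most $2e^{-c\log^2n}$.

Take a union bound over the $O(n^5)$ pairs $(T,y)$ in $(n^{-2}\mathbb Z)^2$. On the event (3.1), the derivatives of $P_\tau(g_s-v_s)(y)$ in $\tau\in[h^2,2]$ and in $y$ are at most $Cnb(y)$. Interpolating, and using $b\le CW$, gives (3.2).

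*Step 3: optimal stopping.* Fix a realization for which (3.1) and (3.2) hold. Let $B$ be an auxiliary Brownian motion with generator $\partial_y^2$, started from $y$ under $E_y$. We have $\partial_tu=u''-\Phi_{h^2}(\cdot-L_t)$. Hence every stopping time $\tau\le t$ of $B$ satisfies
$$
u_t(y)=E_y\Big[u_{t-\tau}(B_\tau)-\int_0^\tau\Phi_{h^2}(B_s-L_{t-s})\,ds\Big]. \tag{3.3}
$$
With $A_t=\int_0^t\mathbf 1_{\{B_s\le0\}}ds$, we also have
$$
q(y)=E_y[q(B_\tau)-\tau+A_\tau]. \tag{3.4}
$$
Put
$$
D=\bar g_0-q,\qquad T_0=\inf\{s:B_s\le0\},\qquad \xi_t(y)=E_y[D(B_t);T_0>t].
$$
Then $|D|\le C\epsilon W$. Let $|y|\le2K$.

For a lower bound when $y>0$, take $\tau=T_0\wedge t$ in (3.3) and (3.4). We have $u_s(0)\ge-C\sigma$ by (3.2), and $\Phi_{h^2}\le1$. This gives
$$
\bar g_t(y)\ge q(y)+\xi_t(y)-C\sigma W(y). \tag{3.5}
$$
For $y\le0$, (3.5) holds because $q(y)=\xi_t(y)=0$.

For an upper bound, let $\tau$ be the first $s\le t$ with $B_s\le L_{t-s}-h\log n$, and let $\tau=\infty$ if there is none. The infimum is attained, because $L$ is càdlàg and jumps only upward. We apply (3.3) with $\tau\wedge t$ and estimate its two terms.

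If $\tau\le t$, then $g_{t-\tau}$ vanishes to the left of $B_\tau+h\log n$. By (3.1) and (3.2), $u_{t-\tau}(B_\tau)\le C\sigma W(B_\tau)$ provided $|B_\tau|\le4K$. The case $|B_\tau|>4K$ has probability at most $Ce^{-K^2}$, and always $|u|\le CW$. So the event $\{\tau\le t\}$ contributes at most $C\sigma W(y)$ to the first term.

Before time $\tau$, the integrand in (3.3) is at least $1-Ce^{-c\log^2n}$, except when $|B_s-L_{t-s}|\le h\log n$. The density of $B_s$ is at most $Cs^{-1/2}$, so the expected time spent in this band is at most $Ch\log n$.

Subtracting (3.4), we obtain
$$
\bar g_t(y)-q(y)\le E_y\big[D(B_t)\mathbf 1_{\{\tau>t\}}-q(B_\tau)\mathbf 1_{\{\tau\le t\}}-A_{\tau\wedge t}\big]+C\sigma W(y).
$$
Put $H_t=A_t+q(\min_{s\le t}B_s)$. Path by path, the expression in brackets is at most
$$
D(B_t)\mathbf 1_{\{T_0>t\}}+\big(|D(B_t)|-H_t\big)_+ .
$$
Indeed, there are four cases:

- If $T_0>t$ and $\tau>t$, the expression equals $D(B_t)$.
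- If $T_0>t$ and $\tau\le t$, it is at most $-H_t$.
- If $T_0\le t$ and $\tau>t$, it equals $D(B_t)-H_t$.
- If $T_0\le t$ and $\tau\le t$, it is at most zero.

Combining this with (3.5), we have, for $t\le1$ and $|y|\le2K$,
$$
|\bar g_t(y)-q(y)-\xi_t(y)|\le C\sigma W(y)+E_y\big(C\epsilon W(B_t)-H_t\big)_+ . \tag{3.6}
$$

*Step 4: improvement of flatness.* By (3.1) and monotonicity, $g_t(y)$ lies between $\bar g_t(y-h\log n)$ and $\bar g_t(y+h\log n)$, up to an error $Ce^{-c\log^2n}W(y)$. So (3.6) gives
$$
|g_t(y)-q(y)|\le C\epsilon W(y),\qquad t\le1, \tag{3.7}
$$
for $|y|\le K$. The bound (3.7) extends to $y<-K$ by monotonicity. It extends to $y>K$ by (3.1), since $y^2\le\epsilon y^{5/2}$ there.

Now take $t=1$. We have $H_1>0$ almost surely. The continuous functions $y\mapsto E_y(CW(B_1)-H_1/\epsilon)_+$ therefore decrease to zero as $\epsilon\downarrow0$. By Dini's theorem, the right side of (3.6) is $o(\epsilon)$ uniformly on $[-2,2]$.

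On $[0,\infty)$, the function $\xi_1$ is $P_1$ applied to the odd extension of $D|_{(0,\infty)}$. Hence $\xi_1(y)=\alpha y_++O(\epsilon|y|^3)$ on $[-2,2]$, for some $|\alpha|\le C\epsilon$. Since $q(y)+\alpha y_+=q(y+\alpha)+O(\alpha^2)$, we obtain
$$
|g_1(y)-q(y+\alpha)|\le C\epsilon|y|^3+o(\epsilon),\qquad|y|\le1 .
$$
Together with (3.7), this yields
$$
|g_1(z-\alpha)-q(z)|\le C_1\epsilon|z|^{5/2}+o(\epsilon)\qquad\text{for all }z\in\mathbb R .
$$

Choose $\theta<1/2$ with $C_1\theta^{1/2}\le\theta^{1/4}$, and put $a'=a+\ell\alpha$. For $n$ large,
$$
|(\theta\ell)^{-2}G_{\ell^2}(a'-\theta\ell y)-q(y)|\le\theta^{1/4}\epsilon W(y)\le\epsilon(\theta\ell)W(y).
$$
For $n$ large we also have $|\alpha|\le\theta/2$, so $|a'-R|\le\ell_0-\theta\ell$.

*Step 5: the outermost particle.* It remains to show that $\rho_{\ell^2}\le a+\theta\ell/2$ with the required probability. Let $m=C\epsilon\ell^2$, with $C\ge1$ as in (3.7). Let $\varsigma$ be the first time at which $G_s(a)>m$. By (3.7), $\varsigma\ge\ell^2$ with probability at least $1-C_pn^{-p}$.

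Take $V$ as in Lemma 2.4. We may assume $m\le m_p$, by enlarging $C_p$. Flatness gives $V_0\le m\ell^p$. Applying Itô's formula to $e^{s/2m}V_s$, stopped at $\varsigma$, we get
$$
\mathbb E[V_{\ell^2};\varsigma\ge\ell^2]\le m\ell^pe^{-\ell^2/2m}+C_pm^{p/2+1}\le C_p\ell^{p+2}\epsilon^{p/2}.
$$
If $\rho_{\ell^2}>a+\theta\ell/2$, then $V_{\ell^2}\ge(\theta\ell/2)^p/N$. The intersection of this event with $\{\varsigma\ge\ell^2\}$ therefore has probability at most $C_pn\epsilon^{p/2}$. Since $p$ is arbitrary and $\epsilon\le Cn^{-1/1200}$, the lemma follows. $\square$

**Proof of Theorem 1.4.** Let $\Omega_0$ be the event in Lemma 2.6. On $\Omega_0$, (1.1) shows that the configuration is $\ell_0$-flat with center $R$. It also shows that
$$
|G(\rho-x)-x^2/2|\le Cx^{9/4},\qquad x\ge\ell_0. \tag{3.8}
$$

Put $\ell_i=\theta^i\ell_0$, for those $i$ with $N\ell_i^2\ge n_0$. By stationarity, Lemma 3.1 and induction on $i$, the configuration at time $0$ fails to be $\ell_i$-flat with probability at most $C_p(N\ell_i^2)^{-p}$. On $\Omega_0$, let $\ell^*$ be the smallest $\ell_i$ such that the configuration is flat at all the scales $\ell_0,\dots,\ell_i$. Then
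$$
\mathbb E\big[(\sqrt N\ell^*)^p;\Omega_0\big]\le C_p .
$$

For $\ell_i\ge\ell^*$, let $a_i$ be a center at scale $\ell_i$. If $n_0$ is large, flatness gives $G(a_i-\ell_i)>0$, so $|\rho-a_i|\le\ell_i$. Comparing the flatness bounds at scales $\ell_i$ and $\ell_{i+1}$ at the point $r=a_i-3\ell_i$ gives
$$
|a_i-a_{i+1}|\le C\epsilon(\ell_i)\ell_i .
$$
Summing down to the scale $\ell^*$ gives $|\rho-a_i|\le\ell^*+C\omega(\ell_i)$.

For $\ell^*\le x\le\ell_0$, choose $i$ with $\theta\ell_i<x\le\ell_i$. Then
$$
|G(\rho-x)-x^2/2|\le C\epsilon(\ell_i)\ell_i^2+C\ell_i|\rho-a_i|\le Cx(\ell^*+\omega(x)).
$$
For $x\le\ell^*$, monotonicity bounds the left side by $C(\ell^*)^2$. With (3.8), we conclude that $\Xi\le CN(\ell^*)^2$ on $\Omega_0$. On the complement we have the trivial bound $\Xi\le CN$. $\square$

### 3.2 The critical case

Call a sequence $\eta=\eta_N\in[N^{-1/2},N^{-1/300}]$ *admissible* if $Z=\mathcal O(\eta)$. By Lemmas 2.5 and 2.6, $N^{-1/300}$ is admissible.

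By Theorem 1.4, $|G(R-y)-q(y+Z)|\le\Xi\,w(y+|Z|)$ for $y\ge0$. The function $w$ is increasing and doubling, and $w(x)\le C(N^{-1}+x^2+x^{9/4})$. So for admissible $\eta$, uniformly in $y\ge0$,
$$
G(R-y)=q(y)+Zy+\mathcal O(\eta^2+w(y)). \tag{3.9}
$$
In particular, for each fixed $c>0$,
$$
G(R)=\mathcal O(\eta^2),\qquad\big\langle e^{-c(R-|x|)_+^2/s},\mu\big\rangle=\mathcal O(s)\quad\text{for }\eta^2\le s\le2. \tag{3.10}
$$

**Lemma 3.2.** *Let $\eta$ be admissible, $\eta\le\ell\le1$ and $f=f^\ell$. Then*
$$
Z_0=M_0(f)+\mathcal O\big(\eta^2/\ell+\omega(\ell)\big), \tag{3.11}
$$
*and, uniformly in $\tau\ge0$,*
$$
N\langle M_0(f),M_\tau(f)\rangle=\frac2\pi\log_+\frac1{\tau+\ell^2}+\mathcal O(1). \tag{3.12}
$$
*The jumps of these martingales are at most $C/(N\ell)$.*

**Proof.** By (2.1),
$$
\int_0^Rf'(R-y)\,y\,dy=1+O(\ell),\qquad\int_0^Rf'(R-y)(\eta^2+w(y))\,dy\le C(\eta^2/\ell+\omega(\ell)).
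$$
We have $\langle f,\mu-U\rangle=\int_0^Rf'(G-G_\infty)\,dr$ and $\eta\ell\le\omega(\ell)$. Hence (1.1) and (3.9) give
$$
\langle f,\mu-U\rangle=Z+\mathcal O(\eta^2/\ell+\omega(\ell)).
$$
By Lemma 2.2, $\int_0^\infty\beta(f_t)\,dt\le C/\ell$. So Lemma 2.3, (3.10) and stationarity give $\mathcal E(f)=\mathcal O(\eta^2/\ell)$. This proves (3.11). The bound on the jumps also follows from Lemma 2.2.

To prove (3.12), write $y=(R-r)_+$ and put
$$
F_s(r)=-\frac{1-e^{-y^2/4s}}{\sqrt{\pi s}},\qquad\text{so that}\qquad F_s'(r)=k_s(y).
$$
For $t\le1$ and $s=t+\ell^2$, Lemma 2.2 and (3.10) give
$$
\Gamma(f_t-F_s,f_t-F_s)=\mathcal O(1),\qquad\Gamma(F_s,F_s)=\mathcal O(1/s). \tag{3.13}
$$
Suppose $t+\tau\le1$, and put $s'=s+\tau$. By the Cauchy–Schwarz inequality,
$$
\Gamma(f_t,f_{t+\tau})=\Gamma(F_s,F_{s'})+\mathcal O(s^{-1/2}).
$$
We compute the two parts of $\Gamma(F_s,F_{s'})$.

For the diffusion part, put $\phi=2k_sk_{s'}$. Then $\phi(0)=0$ and $|\phi'(y)|\le Cs^{-5/2}e^{-y^2/8s}$. Integration by parts and (3.9) give
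$$
\langle\phi(y),\mu\rangle=-\int_0^\infty\phi'(y)G(R-y)\,dy=\int_0^\infty y\phi(y)\,dy+\mathcal O\big(s^{-3/2}(\eta+\omega(\sqrt s))\big).
$$
The main term equals $4\sqrt{ss'}/(\pi(s+s')^2)$.

For the jump part, at the position $r$ of any particle,
$$
0\le1-\sqrt{\pi s}\,\big(F_s(\rho)-F_s(r)\big)\le\min\big(1,\ e^{-y^2/4s}+Z^2/4s\big).
$$
By (3.10), this part equals $(\pi\sqrt{ss'})^{-1}\big(1+\mathcal O(s'+\eta^2/s)\big)$.

Altogether,
$$
\Gamma(f_t,f_{t+\tau})=\frac{4\sqrt{ss'}}{\pi(s+s')^2}+\frac1{\pi\sqrt{ss'}}+\mathcal O\big(s^{-3/2}(\eta+\omega(\sqrt s))\big).
$$
The integral of the error over $s\in[\ell^2,2]$ is $\mathcal O(1)$, because $N^{-1/2}\le\eta\le\ell$. The main term is at most $C(s\tau)^{-1/2}$ for $s\le\tau$. For $s\ge\tau$ it equals $\frac2{\pi s}(1+O(\tau/s))$.

Finally, the range $t+\tau>1$ contributes $\mathcal O(1)$ to $\int\Gamma_{-t}(f_t,f_{t+\tau})\,dt$. This follows from (3.13), the last assertion of Lemma 2.2 and the Cauchy–Schwarz inequality. Now (2.4) gives (3.12). $\square$

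**Proof of Theorems 1.1 and 1.2.** By Lemma 3.2 and (M2), $M_0(f^\ell)=\mathcal O(\sqrt{\log N/N})$. Taking $\ell=\eta^{8/9}$ in (3.11), we see that if $\eta$ is admissible, then so is
$$
\max\big(\eta^{10/9},\,N^{-1/2}\log^4N\big).
$$
After a number of steps that does not depend on $N$, we find that $\eta=N^{-1/2}\log^4N$ is admissible.

Now take $\ell=N^{-1/2}\log^8N$. By Lemma 3.2 and stationarity, uniformly in $t$ and $t'$,
$$
\sqrt N\,Z_t=\sqrt N\,M_t(f^\ell)+\mathcal O\big((\log\log N)^4\big), \tag{3.14}
$$
$$
N\langle M_t(f^\ell),M_{t'}(f^\ell)\rangle=\frac2\pi\Lambda_N(t-t')+\mathcal O(\log\log N). \tag{3.15}
$$
Taking expectations and using the Cauchy–Schwarz inequality gives the covariance formula in Theorem 1.2.

Keep each martingale constant after its terminal time. Any fixed linear combination of the variables $\sqrt{N/\log N}\,M_{t_i}(f^\ell)$ is then the terminal value of a martingale. Its jumps tend to zero, and its bracket converges in probability by (3.15). So (M3), the Cramér–Wold device and (3.14) give the asserted normal limits. All moments converge because $Z=\mathcal O(\sqrt{\log N/N})$. $\square$

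### 3.3 The small case

**Proof of Theorem 1.3.** Constants may now depend on $f$. By Lemma 2.1, $\sigma_f^2<\infty$. If $\sigma_f^2=0$, then $f_t=0$ for almost every $t$, so $f$ is constant on $B_R$.

We have shown that $\eta=\sqrt{\log N/N}$ is admissible. Since $f$ is bounded,
$$
|\langle f-f_0,\mu-U\rangle|\le CG(R).
$$
Lemmas 2.1 and 2.3 and (3.10) therefore give
$$
\langle f,\mu_0-U\rangle=M_0(f)+\mathcal O(\log N/N).
$$

For fixed $t>0$, the functions $f_t$ and $f_t'$ are bounded and continuous. By Lemma 2.6, $\Gamma_{-t}(f_t,f_t)$ converges in probability to $\langle2(f_t')^2+f_t^2,U\rangle$. It is also bounded by $Ce^{-2\lambda t}$. Hence $N\langle M_0(f)\rangle\to\sigma_f^2$ in $L^1$.

Take $\ell$ as in (3.14). By (2.4), (3.13), Lemma 2.2 and the Cauchy–Schwarz inequality,
$$
N\langle M_0(f),M_0(f^\ell)\rangle=\mathcal O\Big(1+\int_0^1(t+\ell^2)^{-1/2}dt\Big)=\mathcal O(1).
$$
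So the mixed bracket of $\sqrt N M_0(f)$ and $\sqrt{N/\log N}\,M_0(f^\ell)$ tends to zero. The jumps of both tend to zero as well. Applying (M3) to linear combinations and using (3.14) completes the proof. $\square$
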